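# Gapless entanglement spectra and the limits of the Li-Haldane conjecture in interacting quantum Hall matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to Li and Haldane, the entanglement spectrum of a quantum Hall state mirrors its edge and is therefore gapless. We prove this gaplessness for weakly interacting Chern insulators and their images under number-conserving circuits of fixed depth, without assuming that the Entanglement Hamiltonian is local. For a cut of length $L$, the $n$-th level lies within $C/\log(L/n)$ of the lowest one. We also show that an energy gap and a nonzero Hall conductance alone do not imply the conjecture. Every Chern insulator can be modified near the cut so that its Hamiltonian remains finite-range and uniformly gapped, while its entanglement spectrum acquires a gap. It follows that entanglement spectroscopy of general gapped Hall states requires exponentially many copies of the state.

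## 1 Introduction

Quantum simulators can prepare topological states of interacting particles and give access to their entanglement. A central target of such experiments is the correspondence proposed by Li and Haldane (LH) [1]. For a ground state $|\psi\rangle$ and a bipartition $A:B$, write

$$
\rho_A=\mathrm{Tr}_B|\psi\rangle\langle\psi|=e^{-\tilde H_A},\qquad \xi_n=-2\log s_n, \tag{1}
$$

where $s_0\ge s_1\ge\dots$ are the Schmidt values. The levels $\xi_n$ of the Entanglement Hamiltonian (EH) $\tilde H_A$ form the entanglement spectrum (ES). The LH conjecture identifies the lowest of these levels with the excitations of a physical edge. For a Hall state, its most basic prediction is that the ES is gapless: $\xi_1-\xi_0\to0$ as the cut becomes long.

Zache, Kokail, Sundar and Zoller [2] proposed to test the conjecture by learning an EH of the local Bisognano-Wichmann (BW) form. They simulated this for free fermions in 2D and for an interacting chain, and derived the conjecture heuristically from the BW theorem. Whether the predicted spectrum is actually present in an interacting 2D lattice ground state remained open.

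The correspondence is established for free fermions [3] and has been studied in detail for trial wave functions [4]. General arguments use continuum field theory [5]. Flux insertion produces a spectral flow in the ES [6], but a level crossing at some flux does not bound the gap at zero flux. The Hall conductance can be extracted from the EH at entanglement temperature one [7], which does not probe its lowest levels. Lieb-Schultz-Mattis arguments for the ES rely on locality of the EH [8]. Finally, Chandran, Khemani and Sondhi [9] showed that the low-lying ES can reconstruct within a phase, but their Hall examples keep a gapless chiral branch.

The underlying difficulty is that $s_0^2$ is typically exponentially small in the length of the cut. An approximation that is accurate in Hilbert-space norm can therefore miss the lowest levels entirely.

In this article, we give what are, to our knowledge, the first proof of LH gaplessness for generic interacting perturbations of a Hall state and the first gapped finite-range Hall system that violates it. We begin with interacting Chern insulators (Sec. 2), where charge conservation and the Hall conductance force a macroscopic number of low-lying levels. We then construct the counterexample and derive a sample-complexity bound for entanglement spectroscopy (Sec. 3). Sec. 4 discusses open problems. The appendices contain the proofs.

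## 2 LH conjecture for an interacting integer quantum Hall state

### 2.1 Lattice model

We consider fermions on an $L\times W$ torus with sites $z=(x,y)$ and finitely many orbitals per site. Both $L$ and $W$ are multiples of four, and $L\le W\le L^2$. The subsystem is $A=\{1\le y\le W/2\}$, so its boundary $\partial A$ consists of two cuts of length $L$.

Let $H_0=c^\dagger hc$ be translation invariant and of finite range, with zero in a band gap of $h$. We denote its ground state by $\Omega$ and its Fermi projector by $P$, and assume that $P$ has Chern number $\nu\ne0$. The Harper-Hofstadter model of Ref. [2] is an example at rational flux, with the magnetic unit cell taken as a site. We study

$$
H=U\,(H_0+\lambda V)\,U^\dagger . \tag{2}
$$

Here $V=\sum_zV_z$ is any Hermitian, number-conserving interaction of fixed range with $\|V_z\|\le1$. The unitary $U$ conserves the particle number $N$ and maps each fermion operator to an operator supported within a fixed distance. Any number-conserving circuit of fixed depth is allowed. Neither $V$ nor $U$ has to be translation invariant. For small $|\lambda|$, the ground state is unique and gapped [10].

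### 2.2 Li-Haldane conjecture: density waves and entanglement spectrum

We first need a way of estimating errors relative to $s_0$. Expand an operator in Majorana monomials, $X=\sum_IX_I\gamma_I$, and define, for a fixed $\mu>0$,

$$
\|X\|_1=\sum_I|X_I|,\qquad \|X\|_z=\sum_I|X_I|\,e^{\mu\,\mathrm{diam}(I\cup z)} .
$$

Let $u_A,u_B$ be a pair of Schmidt vectors for $s_0$. If the modes of $A$ are ordered before those of $B$, each monomial is a tensor product of two unitaries. Therefore

$$
\omega(X):=\frac{\langle u_A\otimes u_B|X|\psi\rangle}{s_0}\qquad\text{obeys}\qquad|\omega(X)|\le\|X\|_1 . \tag{3}
$$

Related norms are used to control Schmidt values in Ref. [12]. For an even operator $X$ supported in $A$, $\omega(X)=\langle u_A|X|u_A\rangle$.

We call Hermitian operators $q_z$ *dressed charges* for $\psi$ if

$$
[q_z,N]=0,\qquad q_z\psi=0,\qquad\sum_zq_z=N-\text{const},\qquad\|q_z\|_z\le K_0 . \tag{4}
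$$

Operators with the first three properties are familiar from the theory of Hall conductance [11]. The additional requirement here is that their monomial coefficients be summable.

Split each operator as $X=X^A+X^B+X^\times$. The part $X^A$ contains the nonconstant monomials inside $A$, the part $X^B$ contains the constant and the monomials inside $B$, and $X^\times$ contains those that cross $\partial A$. Let $\mathcal S=\{|y|\le W/4\}$ be a wide strip around the lower cut. For a function $g$ on the circle, set

$$
q(g)=\sum_{z\in\mathcal S}g(x)\,q_z,\qquad J(g)=q(g)^A .
$$

The operator $J(g)$ creates a density wave along the entanglement edge. The anomaly of that edge is measured by

$$
F=i\,\langle u_A|[J(g_1),J(g_2)]|u_A\rangle,\qquad g_1=1_{(-L/4,0]},\quad g_2=1_{(0,L/4]} .
$$

**Proposition 1.** *Suppose that $\psi$ has dressed charges and that $|F|\ge F_0>0$. Then, for $L\ge L_0$,*

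$$
\sum_{n=1}^{L}\frac1n\Big(1-\frac{s_n}{s_0}\Big)\le C, \tag{5}
$$

*where $C$ and $L_0$ depend only on $K_0$, $\mu$ and $F_0$.*

The proof (App. A) resembles the uncertainty-relation proof of the Mermin-Wagner theorem [13]. Charge conservation bounds the total entanglement energy that density waves can carry. The anomaly prevents the waves of one chirality from having a small norm. Since $\sum 1/n$ diverges, these two facts are incompatible with a gap.

### 2.3 Results

In App. B we construct dressed charges for the ground state of Eq. (2) and show that $F=\pm\nu/4\pi+O(\lambda)+o(1)$. This gives our first result.

**Theorem 1.** *Fix $h$ with $\nu\ne0$ and the ranges of $V$ and $U$. There are $\lambda_0,C,L_0>0$ such that the ground state of Eq. (2) satisfies Eq. (5) whenever $|\lambda|\le\lambda_0$ and $L\ge L_0$. In particular,*

$$
\xi_n-\xi_0\le\frac{4C}{\log(L/n)}\qquad\text{for }1\le n\le e^{-2C}L . \tag{6}
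$$

To obtain Eq. (6), keep only the terms with index at least $n$ in Eq. (5). Monotonicity of the Schmidt values gives $1-s_n/s_0\le C/\log(L/n)\le\frac12$, and $-\log(1-a)\le2a$ for $0\le a\le\frac12$.

Thus the gap closes, and every fixed window above $\xi_0$ contains at least a constant times $L$ levels. The trial states that produce these levels are density waves at one cut, with a direction fixed by the sign of $\nu$. If $U$ and $V$ are translation invariant along $x$, the result can also be resolved in momentum (App. A.3).

## 3 A quantum Hall state with a gapped entanglement spectrum

One might expect the summability in Eq. (4) to be a technical condition that a spectral gap could replace. We now show that this is not so.

### 3.1 Counterexample to the LH conjecture

**Theorem 2.** *For every $H_0$ as in Sec. 2.1, there are $\Delta>0$ and Hamiltonians $H_L$, defined for all large $L$, with the following properties.*

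1. *$H_L$ conserves particle number. Its range, local dimension and interaction strength are bounded independently of $L$.*
2. *$H_L$ has a unique ground state and an energy gap bounded below independently of $L$.*
3. *The ground state is obtained by stacking $\Omega$ with gapped one-dimensional systems along the cuts and applying one layer of local gates there. Outside two strips of bounded width, the Hamiltonian and the state are those of the Chern insulator.*
4. *The ES satisfies $\xi_1-\xi_0\ge\Delta$.*

By property 3, the bulk Hall conductance is still $\nu/2\pi$. Nevertheless, the ES has an isolated lowest level.

### 3.2 Hiding a Fermi sea in a gapped chain

The construction (App. C) has three ingredients.

First, a one-dimensional Fermi sea has an occupation that jumps as a function of momentum. Mixing such seas into $A$ through local beam splitters lets the single-particle ES jump across zero instead of crossing it. This opens an entanglement gap, but it uses a gapless resource.

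Second, we hide this resource in an exponentially small component of a gapped ground state. A Feynman-Kitaev clock, localized near its initial time, switches on a hopping chain cell by cell. We choose the chain with equally spaced levels known from perfect state transfer [15]. Interference between clock paths then removes all its excitations up to a fixed energy exactly, in $O(L)$ steps. Biased clocks have been used before to build gapped ground states with controlled rare components, recently to disprove Rényi area laws [14]. Here the clock has to prepare a critical state in linear time, which is what the filter achieves.

Third, all other components of the ground state carry maximally entangled pairs across the cut. These pairs reduce their Schmidt values, so that the rare component determines the bottom of the ES.

### 3.3 Entanglement spectroscopy

The same construction limits what an experiment can learn.

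**Corollary.** *There is a second family of Hamiltonians with properties 1–3 and $\xi_1=\xi_0$, whose ground states lie within $e^{-cL}$ in norm of those of Theorem 2. Any protocol that estimates $\xi_1-\xi_0$ to within $\Delta/3$, with success probability at least $2/3$ on both families, needs at least $e^{c'L}$ copies of the state.*

This bound allows arbitrary joint measurements. It therefore covers tomography and variational learning of the EH [2] with any ansatz. It is information-theoretic, unlike the cryptographic hardness results of Ref. [16]. An efficient test of the LH conjecture must rest on a promise beyond locality, an energy gap and the Hall conductance.

## 4 Outlook

Our results establish the gaplessness predicted by Li and Haldane for all sufficiently weak interactions, and show that it can fail for general gapped Hall states.

Several questions remain. Theorem 1 does not give the expected spacing $1/L$ or the counting $1,1,2,3,5,\dots$, and $\lambda_0$ depends on the range of $U$. Proposition 1 makes no use of integrality and can be applied to fractional states (App. A.4), but we have not constructed summable dressed charges for them. The counterexample is designed for a given cut and is not translation invariant, and we make no claim that its energy gap survives extensive perturbations. It would be interesting to know whether stability of the gap is enough to imply gaplessness of the ES.

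## A From dressed charges to a gapless spectrum

Throughout the appendices, $C$ and $c$ denote positive constants independent of $L$ and $W$. A quantity is *negligible* if it is $O(e^{-cL})$, in $\|\cdot\|_1$ for operators. We write $\simeq$ for equality up to negligible terms.

Let $w_p(X)$ be the sum of $|X_I|$ over the monomials that touch the site $p$. Even monomials commute unless they overlap. Hence even operators with bounded $\|t_z\|_z$ and $\|t'_z\|_z$ satisfy

$$
w_p(t_z)\le Ce^{-c\,d(p,z)},\qquad w_p([t_z,t'_{z'}])\le Ce^{-c[d(p,z)+d(p,z')]} . \tag{7}
$$

If one of the operators involved has only crossing monomials, the bound holds with an additional factor $e^{-c\,d(p,\partial A)}$. Commutators and crossing parts have no constant term, so their norm $\|\cdot\|_1$ is at most $\sum_pw_p$.

### A.1 Entanglement energy of density waves

Define

$$
G=1-\rho_A^{1/2}/s_0\ge0,\qquad\mathcal E(g)=\langle J(g)u_A|G|J(g)u_A\rangle .
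$$

Let $g$ be the indicator of an interval, possibly the whole circle, and let $f$ be the indicator of the corresponding part of $\mathcal S$. Put $K=q(g)^\times$ and $\mathcal D=q(g)^A+q(g)^B$.

Since $\sum_zq_z^\times=0$, we may write $K=\sum_z[f(z)-f(p)]\,q_z^\times$ for any $p$. By Eq. (7), both $w_p(K)$ and $w_p([\mathcal D,K])$ decay exponentially in the distance from $\partial A$ and in the distance from the boundary of the support of $f$. These curves meet in at most two points, and the horizontal sides of the support are far from $\partial A$. Hence $\|K\|_1$ and $\|[\mathcal D,K]\|_1$ are bounded.

From $\mathcal D\psi=-K\psi$ we get $\mathcal D^2\psi=(K^2-[\mathcal D,K])\psi$. Eq. (3) then gives $|\omega(\mathcal D^2)|\le C$.

Now let $a=J(g)u_A$ and $b=q(g)^Bu_B$, with components $a_n,b_n$ in the Schmidt bases. We have $2|\langle a\otimes b|\psi\rangle|\le\sum_ns_n(|a_n|^2+|b_n|^2)$, and so

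$$
\mathrm{Re}\,\omega(\mathcal D^2)=\|a\|^2+\|b\|^2+\frac{2}{s_0}\mathrm{Re}\langle a\otimes b|\psi\rangle\ \ge\ \mathcal E(g).
$$

Thus $\mathcal E(g)\le C$ for every interval. Since $\mathcal E$ is a nonnegative form and the whole circle is included, a bound of this type also holds after subtracting the mean of $g$.

Let $e_k(x)=e^{ikx}/\sqrt L$ with $k\in(-\pi,\pi]$. For $k\neq0$, the indicator of $(x,x']$ has Fourier coefficient $(e^{-ikx}-e^{-ikx'})/[\sqrt L\,(e^{ik}-1)]$. Averaging over $x$ and $x'$ removes the cross terms between different $k$ and yields

$$
\sum_{k\ne0}\frac{\mathcal E(e_k)}{Lk^2}\le C . \tag{8}
$$

### A.2 Current algebra in the top Schmidt vector

We first show that

$$
|\omega([q_z^A,q_{z'}^A])|\le Ce^{-c[d(z,z')+d(z,\partial A)]} . \tag{9}
$$

For $z\in B$, every monomial of $q_z^A$ reaches from $z$ into $A$, and the bound follows from Eq. (4). For $z\in A$, we use $\omega([q_z,q_{z'}])=0$. The difference between the two commutators consists of overlapping pairs of monomials of which at least one touches $B$. These obey the bound by Eqs. (3) and (4).

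Define the real antisymmetric matrix $m_{xx'}=i\,\omega([J(\delta_x),J(\delta_{x'})])$. Eq. (9) gives $|m_{xx'}|\le Ce^{-c|x-x'|}$.

Phase rotations preserve the support of a monomial, so $q_z^A$ commutes with $\sum_{z'}q_{z'}^A=N_A-\text{const}$. In $\sum_{x'}m_{xx'}$ we can therefore replace the sum over $z'\in\mathcal S$ by minus the sum over $z'\notin\mathcal S$. The latter is negligible by Eq. (9).

Hence $m$ is a conserved current, up to negligible terms. Its flux $\sum_{a\le x<b}m_{ab}$, with the sum restricted to $b-a<L/4$, is then independent of $x$. At $x=0$ the flux is $\simeq F$.

For any complex $g$,

$$
\|J(g)u_A\|^2-\|J(g)^\dagger u_A\|^2=2\sum_{a<b}m_{ab}\,\mathrm{Im}(\bar g_ag_b),
$$

where each pair is ordered along the shorter arc. The difference

$$
\mathrm{Im}(\bar g_ag_b)-\sum_{x=a}^{b-1}\mathrm{Im}(\bar g_xg_{x+1})
$$

does not change when a constant is added to $g$. Choosing $g_a=0$ bounds it by $(b-a)\sum_{x=a}^{b-1}|g_{x+1}-g_x|^2$. For $g=\sum_{k\ne0}\hat g_ke_k$ we conclude that

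$$
\|J(g)u_A\|^2-\|J(g)^\dagger u_A\|^2=\sum_k\big[2F\sin k+O(k^2)\big]\,|\hat g_k|^2 . \tag{10}
$$

The negligible terms are absorbed here because $|k|\ge2\pi/L$.

### A.3 Level counting

Put $k_n=\mathrm{sgn}(F)\,2\pi n/L$. There is $n_*\ge cL$ such that the right side of Eq. (10) is at least $F_0\sum_n|k_n||\hat g_{k_n}|^2$ for all $g$ in the span of $e_{k_1},\dots,e_{k_{n_*}}$.

Since $|\langle u_A|J(g)|u_A\rangle|\le\|J(g)^\dagger u_A\|$, the same lower bound holds for the squared norm of the part of $J(g)u_A$ orthogonal to $u_A$. Let $T$ be the matrix whose $n$-th column is that part of $J(e_{k_n})u_A/\sqrt{|k_n|}$. Then $T^\dagger T\ge F_0$.

We have $Gu_A=0$, and the eigenvalues of $G$ on $u_A^\perp$ are $1-s_n/s_0$ with $n\ge1$. The min-max principle, applied to the first $j$ columns of $T$, gives

$$
\sum_{n\le j}\frac{\mathcal E(e_{k_n})}{|k_n|}\ge F_0\sum_{n\le j}\Big(1-\frac{s_n}{s_0}\Big)\qquad(j\le n_*).
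$$

Summation by parts against the decreasing weights $1/n$, together with Eq. (8), proves Eq. (5) with the sum restricted to $n\le n_*$. The remaining terms contribute at most $\log(L/n_*)\le C$. This proves Proposition 1. ∎

Suppose in addition that the $q_z$ are covariant under translations along $x$, and choose $u_A$ with definite momentum and particle number. Then $J(e_{k_n})u_A$ has the same particle number and a momentum shifted by $k_n$. Eqs. (8) and (10) show directly that Eq. (5), summed to $n_*$, also holds with $s_n$ replaced by the largest Schmidt value in that sector.

### A.4 The anomaly as a bulk Hall marker

Let $f_1,f_2$ be the indicators of the rectangles in $\mathcal S$ defined by $g_1,g_2$. These rectangles and their complement meet at two points, $p_A$ in the middle of $A$ and $p_B$ in the middle of $B$.

Consider $\mathcal B(f_1,f_2)=\sum_{z,z'}f_1(z)f_2(z')\,\mathsf c_{zz'}$, where $\mathsf c_{zz'}$ is antisymmetric, obeys the second bound in Eq. (7), and satisfies $\sum_z\mathsf c_{zz'}=0$. This expression is unchanged if a constant is added to either argument, or if $f_2$ is replaced by $f_1+f_2$.

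Around any site $p$, one of $f_1$, $f_2$, $f_1+f_2$ is constant on a ball of radius proportional to $\varrho(p)=\min\{d(p,p_A),d(p,p_B),L\}$. Therefore

$$
w_p\big(\mathcal B(f_1,f_2)\big)\le Ce^{-c\varrho(p)} . \tag{11}
$$

This applies to both $[q(g_1),q(g_2)]$ and $[J(g_1),J(g_2)]$. The $A$-part of the former differs from the latter only through pairs of monomials that touch $B$. The weight $w_p$ of this difference thus also decays with $d(p,\partial A)$, so the difference is negligible. Hence

$$
F\simeq\omega(\Sigma),\qquad\Sigma=\big(i[q(g_1),q(g_2)]\big)^A, \tag{12}
$$

and $\Sigma$ is concentrated at $p_A$.

The ground-state expectation of $\Sigma$ is the real-space Hall marker $\pm\sigma_{xy}/2$ [11, 17]. If $\psi$ clusters exponentially, we can apply clustering to the part of $\Sigma$ within distance $W/8$ of $p_A$ and to the projector onto $u_B$. This gives

$$
F=\langle\psi|\Sigma|\psi\rangle+O\big(e^{\xi_0-cW}+e^{-cL}\big).
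$$

For such states, fractional or not, the condition on $F$ thus follows from $\sigma_{xy}\ne0$ whenever $\xi_0=o(W)$. The proof of Theorem 1 instead computes $F$ directly.

## B Dressed charges for weakly interacting fermions

### B.1 Cluster form of the ground state

Let $\psi_\lambda$ be the ground state of $H_0+\lambda V$, so that $\psi=U\psi_\lambda$. We use the doubling trick of Refs. [17, 18] and add decoupled fermions $d$ with Hamiltonian $-d^\dagger hd$ and ground state $\bar\Omega$. With $P^\perp=1-P$, the operators

$$
a_{z,+}=(P^\perp c+Pd)_z,\qquad a_{z,-}=(Pc+P^\perp d)_z^\dagger
$$

are canonical fermions with vacuum $|0\rangle=\Omega\otimes\bar\Omega$. Orbital indices are suppressed.

Up to a constant, the doubled free Hamiltonian is $a^\dagger\mathsf Ea$ with $\mathsf E=|h|\oplus|h|^T$. A contour integral and the Combes-Thomas estimate give, for small $\mu$,

$$
\sum_\beta|e^{-\tau\mathsf E}(\alpha,\beta)|\,e^{\mu d(\alpha,\beta)}\le Ce^{-c\tau} . \tag{13}
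$$

The kernel of $P$ also decays exponentially, and we take $\mu$ below its decay rate.

The following lemma is a fermionic version of the cluster representation used for spin systems [19].

**Lemma 1.** *For each $R\ge2$ and sufficiently small $|\lambda|$, we have $\psi_\lambda\otimes\bar\Omega\propto e^S|0\rangle$. Here $S=\sum_IS_Ia_I^\dagger$ is even, has no constant term, and satisfies*

$$
\epsilon:=\max_\alpha\sum_{I\ni\alpha}|S_I|\,(R+1)^{|I|}\,e^{\mu\,\mathrm{diam}\,I}\le C_R|\lambda| .
$$

*Proof.* After normal ordering in the $a$, the interaction has bounded degree $d_V$ and exponentially decaying kernels. Apply the Dyson series of the doubled Hamiltonian, for imaginary time $\tau_f$, to $|0\rangle$.

By Wick's theorem, contractions carry the time-ordered propagator $\theta(\tau'-\tau)e^{-(\tau'-\tau)\mathsf E}$. Each uncontracted creation operator at time $\tau$ is propagated to time zero by $e^{-\tau\mathsf E}$. By the linked-cluster theorem, the result is a scalar times $e^{S^{(\tau_f)}}|0\rangle$, where the exponent is the connected part.

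We use two standard facts; see Ref. [20] and Ref. [10, Sec. 3 and App. A].

- A connected expectation of $n$ even vertices is a sum over trees on those vertices. Each tree contributes the product of the propagators on its lines, times a probability average of determinants of the remaining contractions.
- For time-ordered propagators, each such determinant is bounded by a constant to the power of its size, uniformly in the times and the volume.

At order $n$ there are $n^{n-2}$ trees and a prefactor $1/n!$. There are at most $C^n$ ways to assign the legs and to choose the external leg that ends at $\alpha$. Root the tree at that leg, and sum over positions and times starting from the leaves.

By Eq. (13), each line and each external leg contributes a constant. Each vertex contributes $C|\lambda|$, and the root leg makes the last time integral converge. These bounds include the factor $e^{\mu\,\mathrm{diam}\,I}$, because $\mathrm{diam}\,I$ is at most the sum of the lengths of the lines and legs and the diameters of the vertices. Since $|I|\le d_Vn$, order $n$ contributes at most $(C_R|\lambda|)^n$ to $\epsilon$.

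The series for the logarithm of the scalar converges in the same range of $\lambda$, at fixed volume and $\tau_f$. By dominated convergence, $S^{(\tau_f)}\to S$ as $\tau_f\to\infty$. The limit $e^S|0\rangle$ is an eigenvector, depends continuously on $\lambda$, and is the ground state at $\lambda=0$. The ground state remains simple for small $|\lambda|$ [10, Theorem 3], so the two coincide. ∎

### B.2 Construction of the charges

For a normal-ordered polynomial $X=\sum X_{IJ}a_I^\dagger a_J$, set

$$
|X|_z=\sum_{I,J}|X_{IJ}|\,R^{|I|+|J|}\,e^{\mu\,\mathrm{diam}(I\cup J\cup z)} .
$$

For even $X$, let $\mathcal C(X)$ be the polynomial in creation operators defined by $\mathcal C(X)|0\rangle=e^{-S}Xe^S|0\rangle$. It commutes with $S$, so $X$ and $\mathcal C(X)$ act identically on $e^S|0\rangle$.

We claim that

$$
|\mathcal C(X)|_z\le\epsilon\,|X|_z\qquad\text{if every monomial of }X\text{ has }J\ne\emptyset . \tag{14}
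$$

Indeed, $a_J$ acts as a Grassmann derivative, so

$$
\mathcal C(a_I^\dagger a_J)=a_I^\dagger\sum_\pi\pm\prod_{b\in\pi}\partial_bS,
$$

where $\pi$ runs over the partitions of $J$. A block $b$ contributes at most

$$
\phi(b)=\sum_{I'\supseteq b}|S_{I'}|\,R^{|I'|-|b|}\,e^{\mu\,\mathrm{diam}\,I'} .
$$

The binomial theorem gives $\sum_{b\ni\alpha}\phi(b)\le\epsilon$. Labelling each block by its smallest element, we find for $\epsilon\le1$

$$
\sum_\pi\prod_{b\in\pi}\phi(b)\le(1+\epsilon)^{|J|}-1\le\epsilon\,2^{|J|}\le\epsilon R^{|J|} .
$$

This proves Eq. (14). The same proof works with $\mu=0$ in the norm.

Let $\mathcal C'$ denote $\mathcal C$ with the constant term removed, and let $n_z$ be the number of physical fermions at $z$. For $\epsilon\le\frac12$, Eq. (14) shows that the real-linear equation

$$
T_z+\mathcal C'(T_z^\dagger)=\mathcal C'(n_z)
$$

has a unique solution among even creation polynomials without a constant term. In the norm $|\cdot|_z$, this solution differs by $O(\epsilon)$ from the pure creation part of $n_z$.

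The Hermitian operator $n_z-T_z-T_z^\dagger$ has $e^S|0\rangle$ as an eigenvector. Subtracting the eigenvalue gives an operator $\tilde q_z$ that annihilates this state. Since $\mathcal C'(N)=0$, uniqueness implies $\sum_zT_z=0$, and so $\sum_z\tilde q_z=N-\text{const}$. Moreover, $|\tilde q_z-q_z^0|_z\le C\epsilon$, where

$$
q_z^0=c^\dagger\big(P\delta_zP+P^\perp\delta_zP^\perp\big)c-\mathrm{Tr}(P\delta_z).
$$

We now take the expectation value of the $d$ fermions in $\bar\Omega$, average over the phase rotations generated by $N$, and conjugate by $U$. The resulting operators $q_z$ have the first three properties in Eq. (4).

The expectation value does not increase the Majorana norms. Expanding an $a$ in Majorana operators, rotating a Majorana operator, and conjugating one by $U$ each cost a bounded factor per operator. We choose $R$ larger than the product of these three factors, and then take $\lambda$ small. This gives

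$$
\|q_z-Uq_z^0U^\dagger\|_z\le C|\lambda|, \tag{15}
$$

and completes the proof of Eq. (4). The construction is translation covariant if $U$ and $V$ are translation invariant.

### B.3 Value of the anomaly

Let $\Sigma^0$ be defined as in Eq. (12), with $Uq_z^0U^\dagger$ in place of $q_z$. Apply Eq. (11) to the difference of the two commutators. By Eq. (15), $\|\Sigma-\Sigma^0\|_1\le C|\lambda|$.

Before conjugation by $U$, the free commutator equals $c^\dagger\mathsf tc$, with

$$
\mathsf t=i[Pf_1P,Pf_2P]+i[P^\perp f_1P^\perp,P^\perp f_2P^\perp] .
$$

This matrix commutes with $P$ and is concentrated at $p_A$ and $p_B$. Its block $\mathsf t_A$ inside $A$ therefore commutes with $P$ up to negligible terms.

For three sectors that meet at a point of the plane, Kitaev's formula reads $4\pi i\,\mathrm{Tr}[Pf_1P,Pf_2P]=\pm\nu$, with the sign fixed by their orientation [17, App. C]. The projector on the torus converges exponentially to the one on the plane. Since $P^\perp$ has Chern number $-\nu$, we obtain

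$$
\mathrm{Tr}(P\mathsf t_A)=\pm\frac{\nu}{4\pi}+o(1),\qquad\mathrm{Tr}\,\mathsf t_A=o(1).
$$

Thus $\Sigma^0=U\big(\pm\nu/4\pi+X\big)U^\dagger+o(1)$ in $\|\cdot\|_1$, where $X$ has the form $a^\dagger a$ with a bounded sum of coefficients.

On the ground state, $X$ can be replaced by $\mathcal C(X)$. Eq. (14) with $\mu=0$, followed by the conversion to Majorana operators described above, bounds its contribution to $\omega$ by $C|\lambda|$. Hence $F=\pm\nu/4\pi+O(\lambda)+o(1)$, and Proposition 1 proves Theorem 1. ∎

## C Construction of the gapped entanglement spectrum

### C.1 A Fermi sea with equally spaced levels

Fix an integer $r\ge2$ and put $M=r^3L$. Consider the open chain

$$
h_{\rm ch}=-\tfrac12\sum_{j=1}^{M-1}v_j\big(|j\rangle\langle j+1|+\text{h.c.}\big),\qquad v_j=\frac{2\sqrt{j(M-j)}}{M} .
$$

This is $-2/M$ times the $x$-component of a spin $(M-1)/2$ [15]. Its eigenvalues are $\pm1/M,\pm3/M,\dots,\pm(M-1)/M$. The many-body ground state $|\mathrm{FS}\rangle$ is therefore unique, and all excitation energies are integer multiples of $1/M$.

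We wind the chain around the torus by placing site $j$ in column $j\bmod L$. For $\kappa\in\frac{2\pi}{L}(\mathbb Z+\frac12)$, define a map from functions on the circle to the chain by

$$
(\mathcal V_\kappa f)(j)=\chi(j)\,e^{-i(\kappa+\pi/2)j}f(j\bmod L),\qquad\chi(j)=\frac{\sqrt2}{r}\cos\frac{\pi(j-M/2)}{r^2L},
$$

with $\chi(j)=0$ for $|j-M/2|>r^2L/2$. Since $\sum_n\chi(j+nL)^2=1$, this map is an isometry. It acts within each column.

**Lemma 2.** *Let $h_\kappa=-\sin(k-\kappa)$, acting on the circle. Then $\|\mathcal V_\kappa^\dagger\,\mathrm{sgn}(h_{\rm ch})\,\mathcal V_\kappa-\mathrm{sgn}\,h_\kappa\|\le Cr^{-1/2}$, with $C$ independent of $r$.*

*Proof.* Let $\mathcal R=h_{\rm ch}\mathcal V_\kappa-\mathcal V_\kappa h_\kappa$. On the support of $\chi$ we have $|1-v_j|\le C/r^2$ and $|v_{j+1}-v_j|\le C/(r^4L)$, while $|\chi(j+1)-\chi(j)|\le C/(r^3L)$. The support covers $r^2$ windings. Writing $v$ for multiplication by $v_j$, we obtain in operator norm

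$$
\mathcal R=(v-1)\mathcal V_\kappa h_\kappa+O\Big(\frac1{r^2L}\Big)=h_{\rm ch}(1-v^{-1})\mathcal V_\kappa+O\Big(\frac1{r^2L}\Big).
$$

Since $|h_\kappa|\ge2/L$ and $|h_{\rm ch}|\ge1/M$, it follows that $\|\mathcal Rh_\kappa^{-1}\|\le C/r^2$ and $\|h_{\rm ch}^{-1}\mathcal R\|\le Cr$.

Put $Y=|h_{\rm ch}|^{-1/2}\mathcal R\,|h_\kappa|^{-1/2}$. The operator $Y^\dagger Y$ is similar to $(\mathcal R^\dagger|h_{\rm ch}|^{-1})(\mathcal R|h_\kappa|^{-1})$, so $\|Y\|^2\le C/r$.

Let $Z$ be the block of $\mathcal V_\kappa$ from the negative subspace of $h_\kappa$ to the positive subspace of $h_{\rm ch}$. Then $|h_{\rm ch}|Z+Z|h_\kappa|$ equals the same block of $\mathcal R$. Hence $Z$ is the corresponding block of

$$
\int_0^\infty e^{-\tau|h_{\rm ch}|}\,|h_{\rm ch}|^{1/2}\,Y\,|h_\kappa|^{1/2}\,e^{-\tau|h_\kappa|}\,d\tau .
$$

The Cauchy-Schwarz inequality gives $\|Z\|\le\|Y\|/2$. The block with both signs reversed obeys the same bound. Up to signs and a factor of two, these two blocks make up $\mathrm{sgn}(h_{\rm ch})\mathcal V_\kappa-\mathcal V_\kappa\,\mathrm{sgn}\,h_\kappa$. ∎

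### C.2 Opening a gap with beam splitters

**Lemma 3.** *Place a suitable fixed number of chains in $B$, next to the cuts, each in the state $|\mathrm{FS}\rangle$. For a sufficiently large fixed $r$, one layer of number-conserving gates turns the product of these states with $\Omega$ into a Gaussian state $\Psi_G$ whose Schmidt values satisfy*

$$
s_1^G\le e^{-\Delta}s_0^G,\qquad s_0^G\ge e^{-C_1L},
$$

*with $\Delta>0$ independent of $L$.*

*Proof.* First consider a single cut, with $A$ a half-plane. At momentum $k$, let $X(k)=1_A(2P(k)-1)1_A$. This operator is norm-continuous in $k$. Moreover, $1-X^2=4\cdot1_AP1_BP1_A$ is compact and exponentially localized at the cut.

Let $\Pi$ project onto a fixed number of rows next to the cut, chosen so that $\|(1-\Pi)(1-X^2)(1-\Pi)\|\le\frac12$ for all $k$. Suppose that $(X+i\Pi)\varphi=0$. Taking the imaginary part of the expectation value gives $\Pi\varphi=0$, and then $X\varphi=0$. Hence $\|\varphi\|^2=\langle\varphi|(1-X^2)\varphi\rangle\le\frac12\|\varphi\|^2$, so $\varphi=0$.

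Since $X+i\Pi$ is Fredholm of index zero, it is invertible. Because $\Pi$ has finite rank, $X(k)+\sigma\Pi$ is then invertible for all but finitely many $\sigma$.

For each $k\in[0,\pi]$, choose a real $\sigma$ for which both $X(k)+\sigma\Pi$ and $X(k+\pi)-\sigma\Pi$ are invertible. By compactness, there is a step function with $\sigma(k+\pi)=-\sigma(k)$ such that $X(k)+\sigma(k)\Pi$ has a uniformly bounded inverse. Such a function is determined by its jumps, so it can be written as

$$
\sigma(k)=\sum_l\beta_l\,\mathrm{sgn}\sin(k-\kappa_l),\qquad\beta_l>0 .
$$

For large $L$, continuity allows us to move each $\kappa_l$ to the nearest point of $\frac{2\pi}L(\mathbb Z+\frac12)$.

Introduce one chain for each $l$ and each row and orbital in the range of $\Pi$. Let $b_{z,l}$ be the mode $\mathcal V_{\kappa_l}\delta_x$ of the corresponding chain. In each column, apply a one-body unitary with

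$$
c_z\mapsto\zeta\Big(c_z+\sum_l\sqrt{\beta_l}\,b_{z,l}\Big),\qquad\zeta=\Big(1+\sum_l\beta_l\Big)^{-1/2} .
$$

Let $X'$ be twice the new correlation matrix on $A$ minus the identity. With $\mathsf Z=\zeta\Pi+1-\Pi$, Lemma 2 gives

$$
X'=\mathsf Z\big[X+\sigma(k)\Pi+O(r^{-1/2})\big]\mathsf Z .
$$

On the torus, treat the second cut in the same way. Take a partition of unity $\chi_1^2+\chi_2^2=1$ across $A$, with gradients $O(1/W)$. It reduces the invertibility bound to the two half-plane bounds, with error $o(1)$. Hence $|X'|\ge\delta>0$ for a large fixed $r$ and all large $L$.

The Schmidt weights of a Gaussian state are products of factors $(1\pm x_i)/2$, where the $x_i$ are the eigenvalues of $X'$ [21]. Thus $(s_1^G/s_0^G)^2\le(1-\delta)/(1+\delta)$.

Finally, $(1+|x|)/2\ge e^{-(1-x^2)}$ for $|x|\le1$, so $(s_0^G)^2\ge\exp[-\mathrm{Tr}(1-X'^2)]$. This trace is $O(L)$, because $\mathrm{Tr}(1-X^2)=O(L)$ and $X'-X$ has rank $O(L)$. ∎

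### C.3 The gapped chain

**Lemma 4.** *Fix $r$ and $K_1>0$. One can couple a chain to $t_f=O(L)$ clock qubits so that the Hamiltonian is number conserving, has uniformly bounded range and strength, and has a unique ground state $\sum_{t=0}^{t_f}|t\rangle|\varphi_t\rangle$ with gap at least $3/4$. Here $|t\rangle=|1^t0^{t_f-t}\rangle$. For $t_f-L\le t\le t_f$,*

$$
\varphi_t=\alpha_t\big(|\mathrm{FS}\rangle+\delta_t\big),\qquad\|\delta_t\|\le e^{-K_1L},\qquad\alpha_t\ge e^{-CL},\qquad\|\varphi_t\|\le e^{-cL},
$$

*and $\alpha_{t-1}\le20\,\alpha_t$ for $t>t_f-L$.*

*Proof.* **The Hamiltonian.** Let $t_1=M/2$ and $t_2=t_1+2M$. Let $t_f=t_2+t_3+L$, where $t_3$ is a fixed multiple of $L$ to be chosen below. Group the chain into cells $(2t-1,2t)$ with $1\le t\le t_1$.

Let $\mathsf h_t$ contain the hopping terms that touch site $2t-1$. Let $\mathsf H_t=\sum_{t'\le t}\mathsf h_{t'}$, with ground energy $E_t$ and $E_0=0$. Let $\pi_t$ project onto all states of cell $t$ except the one in which only the even site is occupied. We call the state with exactly the even sites occupied $|\text{Néel}\rangle$.

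Place clock qubit $t\le t_1$ next to cell $t$. The remaining qubits continue around the torus, one per column on each winding. Denote the qubit values by $b_t$, with the conventions $b_0=1$ and $b_{t_f+1}=0$. Let $n_{01}$ count the adjacent pairs $01$. The part of the Hamiltonian that is diagonal in the clock is

$$
4n_{01}+b_1+\sum_{t\le t_1}\big[b_t(\mathsf h_t-E_t+E_{t-1})+(1-b_t)\pi_t\big] .
$$

Put $\eta=1/16$ and add two kinds of moves.

- For every $t$, flip $b_t$ with amplitude $-\eta$ if $b_{t-1}=1$ and $b_{t+1}=0$.
- For $n=1,\dots,M$ and $t=t_1+2n$, exchange $(b_{t-1},b_t)=00$ and $11$ with amplitude $+\eta^2/w_n$ if $b_{t-2}=1$ and $b_{t+1}=0$. Here $w_n=1-E'+n/M$, and $E'\in[-\frac14,0]$ is a parameter.

**The energy gap.** The moves conserve $n_{01}$. Each pair $10$ enables at most four moves, so their total norm is at most $(n_{01}+1)/4$.

Cutting one bond and using a product trial state shows that $\sum_{t=a}^b\mathsf h_t\ge E_b-E_{a-1}-1$. Each block of ones therefore contributes at least $-1$. Consequently, all sectors with $n_{01}\ge1$ have energy at least $1$.

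The sector $n_{01}=0$ is spanned by the clock states $|t\rangle$. Without the moves, $|0\rangle|\text{Néel}\rangle$ has energy zero and all orthogonal states have energy at least $1$. With the moves, there is thus a unique ground state with energy $E\in[-\frac14,0]$ and gap at least $\frac34$. Its amplitude on $|0\rangle|\text{Néel}\rangle$ is at least $\frac12$.

The energy $E$ depends continuously on $E'$. By the intermediate value theorem, we can fix $E'=E$.

**The sweep.** We next show that

$$
\langle\mathrm{FS}|\varphi_{t_1}\rangle\ge e^{-CM}. \tag{16}
$$

Let $H^{(t)}$ be the Hamiltonian of the chain at clock value $t$. It is the same for all $t\ge t_1$. Diagonalize the clock hopping on the states $t>t_1$, and choose the signs of the eigenvectors so that their couplings to $|t_1\rangle$ are nonpositive.

In the occupation basis of the open chain, all off-diagonal matrix elements are now nonpositive. The ground state is therefore nonnegative. The eigenvalue equation gives, entry by entry,

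$$
\varphi_t\ge\eta\,(H^{(t)}-E)^{-1}\varphi_{t-1}\qquad(1\le t\le t_1).
$$

The state $|\mathrm{FS}\rangle$ is also nonnegative. Its overlap with $|\text{Néel}\rangle$ is $2^{-M/4}$, because each occupied orbital has equal weight on the two sublattices.

Iterate the inequality, starting from the Néel component of $\varphi_0$, and write each resolvent as an integral over imaginary time. The projectors $\pi_t$ vanish on the states that occur. Since $1-E\le\frac54$, Eq. (16) follows once we prove

$$
\mathcal A:=\langle\text{Néel}|\,e^{-\tau_{t_1}(\mathsf H_{t_1}-E_{t_1})}\cdots e^{-\tau_1(\mathsf H_1-E_1)}\,|\text{Néel}\rangle\ge e^{-CM} \tag{17}
$$

uniformly in the times $\tau_t\ge0$.

Write the one-body matrix of $\mathsf H_t$ as $-\begin{pmatrix}0&\mathsf B_t\\\mathsf B_t^T&0\end{pmatrix}$, with the even sites listed first, and put $\Lambda_t=\mathsf B_t\mathsf B_t^T$. Step $t$ adds one column to $\mathsf B$. Hence $\Lambda_{t-1}\le\Lambda_t\le1$. The matrix $\Lambda_t$ is supported on the first $t$ even sites and is positive definite there. Also, $E_t=-\mathrm{Tr}\sqrt{\Lambda_t}$.

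Let $\mathsf X$ and $\mathsf Y$ contain the even and odd components of the evolving orbitals. They obey $\dot{\mathsf X}=\mathsf B\mathsf Y$ and $\dot{\mathsf Y}=\mathsf B^T\mathsf X$, starting from $\mathsf X=1$ and $\mathsf Y=0$. Row $t$ of $\mathsf Y$ vanishes when step $t$ begins, so $\dot{\mathsf X}$ is continuous.

The matrix $\Gamma=\dot{\mathsf X}\mathsf X^{-1}$ therefore solves $\dot\Gamma=\Lambda-\Gamma^2$ with $\Gamma(0)=0$. It is symmetric, is supported on the first $t$ even sites during step $t$, and satisfies $0\le\Gamma\le1$ by Riccati comparison. Since $\frac{d}{d\tau}\log\det\mathsf X=\mathrm{Tr}\,\Gamma$,

$$
-\log\mathcal A=\int\mathrm{Tr}\big(\sqrt\Lambda-\Gamma\big)\,d\tau .
$$

Let $\det_t$ be the determinant on the first $t$ even sites. Using $\Lambda-\Gamma^2=\frac12\{\sqrt\Lambda-\Gamma,\sqrt\Lambda+\Gamma\}$, we find during step $t$

$$
\frac{d}{d\tau}\log\det\nolimits_t\big(\Gamma+\sqrt{\Lambda_t}\big)=\mathrm{Tr}\big(\sqrt{\Lambda_t}-\Gamma\big).
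$$

At the start of step $t$, take the Schur complement with respect to the new site. Since $\sqrt{\Lambda_t}\ge\sqrt{\Lambda_{t-1}}$,

$$
\det\nolimits_t\big(\Gamma+\sqrt{\Lambda_t}\big)\ge\big(\sqrt{\Lambda_t}\big)_{tt}\,\det\nolimits_{t-1}\big(\Gamma+\sqrt{\Lambda_{t-1}}\big).
$$

Furthermore, $(\sqrt{\Lambda_t})_{tt}\ge(\Lambda_t)_{tt}=v_{2t-1}^2/4$. The sum over steps telescopes and gives

$$
-\log\mathcal A\le t_1\log2-\sum_{t\le t_1}\log\big(v_{2t-1}^2/4\big)\le CM .
$$

This proves Eq. (17), and hence Eq. (16).

**The filter.** For $t>t_1$, the eigenvalue equation separates into the eigenspaces of $\mathsf H_{t_1}$. In an eigenspace with excitation energy $e$, the diagonal entry is $w=1-E+e\ge1$.

Eliminate the clock values $t_1+2n-1$ for $1\le n\le M$. The effective hopping between $t_1+2n-2$ and $t_1+2n$ becomes $-j_n$, where

$$
j_n=\eta^2\Big(\frac1w-\frac1{w_n}\Big).
$$

Solve the remaining tridiagonal system backwards from $t_f$. By induction, each forward step multiplies the amplitude by $j/(w-\vartheta)$, with a self-energy $0\le\vartheta\le\frac12$. Here $j=j_n$ up to $t_2$, and $j=\eta$ afterwards. There are three cases.

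- If $e=n/M$ with $1\le n\le M$, then $j_n=0$. The component vanishes exactly for $t\ge t_2$.
- If $e=0$, the $n$-th filter step contributes at least $\eta^2n/(4M)$. Since $M!/M^M\ge3^{-M}$, Eq. (16) gives $\alpha_{t_2}\ge e^{-CM}$, with $C$ independent of $t_3$. Each later step contributes at least $\eta/(1-E)\ge1/20$.
- If $e>1$, each step after $t_2$ contributes at most $\eta/(\frac32-E)$. This is at most $5/7$ of the factor for $e=0$.

For $t\ge t_2+t_3$ we therefore have $\|\delta_t\|\le(5/7)^{t_3}e^{CM}$. This is below $e^{-K_1L}$ when $t_3$ is a sufficiently large multiple of $L$. Finally, every step after $t_2$ contributes at most $2\eta$, so $\|\varphi_t\|\le8^{-t_3}$. ∎

### C.4 Proof of Theorem 2 and its corollary

Take the chains of Lemma 3, and let $n_c$ be their number. Give each of them the clock of Lemma 4, with $K_1=C_1+1$. All chains and clocks belong to $B$.

Next to each of the last $L$ qubits of each clock, add two neutral $D$-level spins, one in $A$ and one in $B$. Pin them to $|00\rangle$ with the term $1-|00\rangle\langle00|$. The sum of $H_0$, the clock Hamiltonians and these terms has a unique ground state and a uniform gap.

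Conjugate this sum by the beam splitters of Lemma 3, and by gates that prepare a maximally entangled pair whenever the adjacent clock qubit is $0$. All gates act within single columns near the cuts. The result is $H_L$, and it has properties 1–3.

Regard its ground state as a matrix between $A$ and $B$, and decompose it according to the clock values $\mathbf t=(t^{(1)},\dots,t^{(n_c)})$. A clock at value $t$ is accompanied by $\min(t_f-t,L)$ entangled pairs. Each pair multiplies the operator norm by $D^{-1/2}$.

- The term with all clocks at $t_f$ equals $\alpha_{t_f}^{n_c}\Psi_G$, up to an error $o(\alpha_{t_f}^{n_c}s_0^G)$ in operator norm. This uses $\|\delta_t\|\le e^{-L}s_0^G$.
- Any other term with all $t^{(i)}\ge t_f-L$ has operator norm at most
$$2\,\alpha_{t_f}^{n_c}\,s_0^G\prod_i\big(20/\sqrt D\big)^{t_f-t^{(i)}} .$$
These bounds sum to $O(D^{-1/2})\,\alpha_{t_f}^{n_c}s_0^G$.
- Each of the remaining terms, of which there are at most $(t_f+1)^{n_c}$, has operator norm at most $D^{-L/2}$. In comparison, $\alpha_{t_f}^{n_c}s_0^G\ge e^{-CL}$ with $C$ independent of $D$.

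Weyl's inequality for singular values now shows that, for any $\epsilon'>0$, a large fixed $D$ and all large $L$ give

$$
\big|s_n-\alpha_{t_f}^{n_c}s_n^G\big|\le\epsilon'\,\alpha_{t_f}^{n_c}s_0^G\qquad\text{for all }n .
$$

For small $\epsilon'$ we obtain $s_1/s_0\le e^{-\Delta/2}$, which is $\xi_1-\xi_0\ge\Delta$. This proves Theorem 2. ∎

For the corollary, prepare the entangled pairs unconditionally. Properties 1–3 still hold, and every Schmidt value is now degenerate. The two ground states differ only on components in which some clock exceeds $t_f-L$. By Lemma 4, these components have total norm $O(e^{-cL})$.

The trace distance between $n$ copies of the two states is therefore $O(\sqrt n\,e^{-cL})$. An estimate of $\xi_1-\xi_0$ to within $\Delta/3$ distinguishes the states, so it requires $n\ge e^{c'L}$. ∎
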